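\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title{Irregular labelings of graphs over finite abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A labeling of the edges of a graph by elements of an abelian group is irregular if the sums of the labels at the vertices are pairwise distinct. We prove that there is an absolute constant $c$ such that every graph of order $n$ with no component of order less than $3$ has an irregular labeling over every abelian group of order at least $n+c$, in which all labels and all sums are nonzero. This confirms the conjecture that the group irregularity strength is at most $n+O(1)$, and improves the bound $2n$ of Anholcer, Cichacz and Przyby{\l}o [{\it Appl. Math. Comput.}, 343 (2019): 149--155].

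\medskip
\noindent\textbf{Keywords:} {\small group irregularity strength, nowhere-zero labeling, zero-sum partition, absorption}
\end{abstract}

\section{Introduction}

Graphs are finite and simple unless they are called multigraphs. Groups are finite, abelian and written additively. Standard graph-theoretic terms are used as in~\cite{BM}.

Let $G$ be a graph and let $\Gamma$ be a group. A \emph{$\Gamma$-labeling} of $G$ is a mapping $f\colon E(G)\to\Gamma$. The \emph{weight} of a vertex $v$ is
$$
w_f(v)=\sum_{e\ni v}f(e).
$$
The labeling is \emph{irregular} if no two vertices have the same weight. The two ends of an isolated edge always have the same weight, and so do two isolated vertices. We therefore consider graphs in which every component has at least three vertices, and call them \emph{nice}. The \emph{group irregularity strength} $s_g(G)$ is the least $k$ such that $G$ has an irregular $\Gamma$-labeling for every group $\Gamma$ of order $k$. If all labels and all weights are also required to be nonzero, the resulting parameter is denoted by $s_g^*(G)$. For a nice graph of order $n$, we have
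$$
n\le s_g(G)\le s_g^*(G).
$$

These parameters are group analogues of the irregularity strength of Chartrand et al.~\cite{CJLORS}, where the labels are positive integers. In that setting, Aigner and Triesch~\cite{AT} and Nierhoff~\cite{Nierhoff} showed that the labels $1,\dots,n-1$ suffice for every nice graph of order $n$ other than $K_3$. Labelings over the cyclic group of order $n$ have been studied as modular edge-graceful labelings~\cite{JKZ}.

Anholcer, Cichacz and Milani\v{c} determined $s_g(G)$ for all connected graphs. Their result includes the following.

\begin{theorem}[\cite{ACM}]\label{thm: connected}
If $G$ is a connected graph of order $n\ge3$, then $s_g(G)\in\{n,n+1,n+2\}$. Each of the three possibilities occurs.
\end{theorem}

Disconnected graphs are harder, because every bipartite component imposes its own linear equation on the weights. For example, an irregular labeling of a disjoint union of paths of length two is a family of pairwise disjoint triples $\{x,y,x+y\}$ in $\Gamma$. Anholcer, Cichacz, Jura and Marczyk~\cite{ACJM} gave an exponential bound for all nice graphs, and sharper results for graphs with no star component. The best general bound known to us is linear.

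\begin{theorem}[\cite{ACP}]\label{thm: 2n}
Every nice graph $G$ of order $n$ satisfies $s_g^*(G)\le 2n$.
\end{theorem}

It has been conjectured that disconnected graphs behave like connected ones, up to an additive constant.

\begin{conjecture}[see \cite{ACP}]\label{conj}
There is a constant $c$ such that $s_g(G)\le n+c$ for every nice graph $G$ of order $n$.
\end{conjecture}

The analogous problem for digraphs leads to disjoint zero-sum subsets of prescribed sizes. M\"uyesser and Pokrovskiy~\cite{MP} solved the corresponding partition problem for all large groups. For undirected graphs, the equations contain terms of both signs, and the pattern of signs varies from one component to another.

We prove Conjecture~\ref{conj} in the following stronger form.

\begin{theorem}\label{thm: main}
There is an absolute constant $N_0$ with the following property. If $G$ is a nice graph of order $n$ and $\Gamma$ is a group of order at least $\max\{n+300,N_0\}$, then $G$ has an irregular $\Gamma$-labeling in which all labels and all weights are nonzero.
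\end{theorem}

In particular, $s_g(G)\le s_g^*(G)\le n+c$ with $c=\max\{300,N_0\}$. We do not optimize the constants. By Theorem~\ref{thm: connected}, no value smaller than $2$ is possible for $c$.

Section~\ref{sec: prelim} collects the tools, reduces the labeling of a component to a single equation, and gives an approximate packing lemma. In Section~\ref{sec: absorb} we construct a set that absorbs almost all elements missed by an approximate packing. The two parts are combined in Section~\ref{sec: proof}.

\section{Preliminaries}\label{sec: prelim}

Throughout, $\Gamma$ is a group of order $N$, and $2\Gamma=\{2x:x\in\Gamma\}$. The sum of the elements of a set $A\subseteq\Gamma$ is denoted by $\sum A$. We write $[k]=\{1,\dots,k\}$. All constants implicit in $O(\cdot)$ and $\Omega(\cdot)$ are absolute.

A \emph{type} of \emph{size} $s\in\{3,4,5\}$ is a tuple $\tau=(\eps_1,\dots,\eps_s;t)$ with $\eps_j\in\{1,-1\}$ and $t\in\Gamma$. A \emph{$\tau$-block} is a set of $s$ distinct elements of $\Gamma$ that can be ordered as $x_1,\dots,x_s$ so that
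\begin{equation}\label{eq: block}
\eps_1x_1+\dots+\eps_sx_s=t.
\end{equation}
We say that $x_j$ has \emph{role} $j$. A set is \emph{$\tau$-tileable} if it is a union of pairwise disjoint $\tau$-blocks.

A \emph{fractional matching} of a hypergraph is an assignment of nonnegative weights to its edges such that the edges through any vertex have total weight at most $1$. We need three known results. The first is Kahn's form of the Frankl--R\"odl--Pippenger theorem.

\begin{lemma}[\cite{Kahn}]\label{lem: Kahn}
For every integer $r\ge2$ and every $\gamma>0$, there is $\alpha>0$ with the following property. Suppose that a hypergraph with edges of size at most $r$ has a fractional matching of total weight $M$, in which the edges through any two distinct vertices have total weight at most $\alpha$. Then it has a matching with at least $(1-\gamma)M$ edges.
\end{lemma}

\begin{lemma}[\cite{Montgomery}]\label{lem: template}
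For every sufficiently large $m$, there is a bipartite graph of maximum degree at most $100$ with classes $X$ and $Y\cup Z$, where $Y\cap Z=\emptyset$, $|X|=3m$ and $|Y|=|Z|=2m$, which has a perfect matching between $X$ and $Y\cup Z'$ for every $Z'\subseteq Z$ of size $m$.
\end{lemma}

\begin{lemma}[\cite{McDiarmid}]\label{lem: McD}
Let $\xi$ be a function of at most $N$ independent random variables, such that changing one variable changes $\xi$ by at most $b$. Then, for every $\lambda>0$,
$$
\Pr\bigl(|\xi-\mathbb{E}\xi|\ge\lambda\bigr)\le2\exp\bigl(-2\lambda^2/(Nb^2)\bigr).
$$
\end{lemma}

For an oriented multigraph $\Lambda$ and a mapping $\varphi\colon E(\Lambda)\to\Gamma$, the \emph{boundary} $\partial\varphi(v)$ is the sum of $\varphi$ over the edges leaving $v$ minus the sum over the edges entering $v$.

\begin{lemma}\label{lem: flows}
Let $\Lambda$ be a connected oriented multigraph, and let $\beta\colon V(\Lambda)\to\Gamma$ have sum zero. There are exactly $N^{|E(\Lambda)|-|V(\Lambda)|+1}$ mappings $\varphi$ with $\partial\varphi=\beta$. If one of them is chosen uniformly at random and $J$ is a set of edges such that $\Lambda-J$ is connected, then the values $\varphi(e)$, $e\in J$, are independent and uniform on $\Gamma$.
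\end{lemma}

\begin{proof}
Take a spanning tree of $\Lambda-J$. Every assignment of values to the edges outside the tree has a unique extension with boundary $\beta$, found by removing leaves one at a time.
\end{proof}

The next lemma reduces the labeling of a component to one equation. Prescribing weights along a spanning tree is standard (see~\cite{ACM}); we also have to keep the labels nonzero.

\begin{lemma}\label{lem: tree}
Let $F=\{0,y_0,y_1\}$ consist of three distinct elements of $\Gamma$, and let $H$ be a connected graph of order at least $3$. There are integers $a,b\ge1$ with $a+b=|V(H)|$ and an element $t\in\{0,2y_0\}$ with the following property. If $A,B\subseteq\Gamma\setminus F$ are disjoint and
$$
|A|=a,\qquad |B|=b,\qquad \sum A-\sum B=t,
$$
then $H$ has a $\Gamma$-labeling with nonzero labels whose set of weights is $A\cup B$.
\end{lemma}

\begin{proof}
Let $T$ be a spanning tree of $H$, let $r$ be a leaf of $T$, and let $r'$ be its neighbor in $T$. Let $V_1\ni r$ and $V_2\ni r'$ be the color classes of $T$, and put $a=|V_1|$ and $b=|V_2|$. An edge of $H$ is \emph{odd} if both its ends are in the same class. Give it the sign $1$ if that class is $V_1$, and $-1$ otherwise. Put $t=2y_0$ if there is an odd edge, and $t=0$ otherwise.

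Since $N\ge3$, any nonempty set of edges with given signs can be labeled with nonzero elements so that the signed sum is a given nonzero element. Indeed, each label except the last can be chosen so that the remainder stays nonzero.

We first label the edges outside $T$ with nonzero elements. If some odd edges are incident with $r$ and some are not, we give the former the sum $y_1$ and the latter the signed sum $y_0-y_1$. Otherwise, we give the odd edges, if any, the signed sum $y_0$. The sum of the odd edges at $r$ is now in $F$. If $r$ is incident with further edges outside $T$, we label them so that this sum is changed to another element of $F$. All other edges outside $T$ receive arbitrary nonzero labels. Let $z\in F$ be the sum of the labels now present at $r$. However the edges of $T$ are labeled, the resulting labeling $f$ satisfies
\begin{equation}\label{eq: sides}
\sum_{v\in V_1}w_f(v)-\sum_{v\in V_2}w_f(v)=t.
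\end{equation}

Root $T$ at $r$, and consider the vertices $v\ne r,r'$ in order of nonincreasing depth. When $v$ is considered, the edge to its parent is the only unlabeled edge at $v$. We assign to $v$ an unused element of $A$ if $v\in V_1$, and of $B$ if $v\in V_2$, and label this edge so that $v$ has the assigned weight. As $r$ and $r'$ have not been considered, at least two elements are available. Only one of them can make the label zero, and we avoid it.

Finally, label $rr'$ so that the weight of $r'$ is the last unused element of $B$. By \eqref{eq: sides}, the weight of $r$ is the last unused element of $A$. This element is not in $F$, and hence $f(rr')=w_f(r)-z\ne0$.
\end{proof}

We now turn to approximate packings. They have to be found in an arbitrary large subset of $\Gamma$, and the following lemma corrects the irregularities of such a subset.

\begin{lemma}\label{lem: coupling}
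Let $U_1,U_2,U_3\subseteq\Gamma$ each have size at least $0.99N$, and let $t\in\Gamma$. There is a probability distribution on
$$
\mathcal{T}=\{(x_1,x_2,x_3)\in U_1\times U_2\times U_3: x_1+x_2+x_3=t\}
$$
under which each $x_j$ is uniform on $U_j$ and each triple has probability at most $2/N^2$.
\end{lemma}

\begin{proof}
Put $\delta=0.01$. Consider triples $h=(h_1,h_2,h_3)$ of functions $h_j\colon U_j\to\mathbb{R}$, with the maximum norm. Let $P$ be the operator that subtracts from each $h_j$ its mean, so that $\|P\|\le2$. For $x\in U_j$, let $Nd_j(x)$ be the number of triples in $\mathcal{T}$ with $x_j=x$, and let $N(Mh)_j(x)$ be the sum of $h_1(x_1)+h_2(x_2)+h_3(x_3)$ over these triples. Then $1-2\delta\le d_j(x)\le1$, and so $\|Pd\|\le2\delta$.

Suppose that $Ph=h$. For $i\ne j$, the $i$th coordinates of the triples with $x_j=x$ are distinct and miss at most $\delta N$ elements of $U_i$. Since $h_i$ has sum zero, its contribution to $(Mh)_j(x)$ has absolute value at most $\delta\|h\|$. The contribution of $h_j$ is $d_j(x)h_j(x)$. Therefore $\|Mh-h\|\le4\delta\|h\|$, and $\|PMh-h\|\le8\delta\|h\|$.

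It follows that $PM$ is invertible on the image of $P$, and that $PMh=-Pd$ has a solution with $\|h\|\le2\delta/(1-8\delta)<0.03$. Give each triple in $\mathcal{T}$ the weight $1+h_1(x_1)+h_2(x_2)+h_3(x_3)$, which lies between $0.9$ and $1.1$. The $j$th marginal of these weights is $N(d+Mh)_j$, which is constant on $U_j$. Since $|\mathcal{T}|\ge0.97N^2$, normalizing the weights gives the required distribution.
\end{proof}

\begin{lemma}\label{lem: almost}
For every $\gamma>0$, the following holds when $N$ is sufficiently large. Let $U\subseteq\Gamma$ satisfy $|U|\ge0.99N$, and let $\tau_1,\dots,\tau_\ell$ be types whose sizes have sum at most $|U|$. Then there are pairwise disjoint $\tau_i$-blocks in $U$, one for each $i\in[\ell]$ with at most $\gamma N$ exceptions.
\end{lemma}

\begin{proof}
For $\tau_i=(\eps_1,\dots,\eps_s;t)$, choose a random solution of \eqref{eq: block} as follows. First choose the $x_j$ with $j\ge4$ independently and uniformly from $U$. Then choose $(\eps_1x_1,\eps_2x_2,\eps_3x_3)$ by Lemma~\ref{lem: coupling}, applied to the sets $\eps_1U,\eps_2U,\eps_3U$ and the target $t-\sum_{j\ge4}\eps_jx_j$. Each coordinate is uniform on $U$, and any two coordinates take two given values with probability at most $2/N^2$. In particular, the coordinates are distinct with probability $1-O(1/N)$.

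Form a hypergraph on the disjoint union of $U$ and $[\ell]$, whose edges are the sets $\{i\}\cup B$ with $B$ a $\tau_i$-block in $U$. The weight of this edge is the probability that the coordinates of the $i$th random solution form the set $B$. The total weight at an index $i$ is at most $1$. The total weight at an element of $U$ is at most the sum of the sizes divided by $|U|$, and so is also at most $1$. Thus we have a fractional matching of total weight $(1-O(1/N))\ell$. Since $\ell\le N$, the edges through any two vertices have total weight $O(1/N)$. The result follows from Lemma~\ref{lem: Kahn}, applied with $r=6$ and $\gamma/2$.
\end{proof}

\section{Absorbing sets for a signed equation}\label{sec: absorb}

This section is devoted to Lemma~\ref{lem: absorb}. Its proof uses the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}, in the distributive form due to Montgomery~\cite{Montgomery}. The idea of absorbing pairs with a fixed sum, instead of single elements, is taken from M\"uyesser and Pokrovskiy~\cite{MP}. We obtain the required configurations from random flows on circular ladders, which treats all sign patterns and all groups at once.

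\begin{lemma}\label{lem: absorb}
There is an absolute constant $\eta>0$ such that the following holds when $N$ is sufficiently large. For every type $\tau$ and every $F\subseteq\Gamma$ with $|F|\le3$, there are disjoint sets $R,W\subseteq\Gamma$ with
$$
F\subseteq R,\qquad |R|\le89,\qquad |W|\le N/1000,
$$
such that, for every $L\subseteq\Gamma\setminus(R\cup W)$ with $|L|\le\eta N$, the set $W\cup L$ becomes $\tau$-tileable after deleting at most $209$ elements.
\end{lemma}

\begin{proof}
Let $\tau=(\eps_1,\dots,\eps_s;t)$. We omit $\tau$ from the terms block and tileable. Since $s\ge3$, we may permute the roles and, if necessary, negate \eqref{eq: block} so that $\eps_1=\eps_2=1$.

Choose $g\in\Gamma\setminus2\Gamma$ if $N$ is even, and any $g\in\Gamma$ if $N$ is odd. The equation $2u=g$ then has at most one solution. A \emph{pair} is a set $\{u,g-u\}$ with $2u\ne g$. Distinct pairs are disjoint, and they cover all but at most one element of $\Gamma$. Put
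$$
D=\begin{cases}
\{0,g,-g\}, & \text{if }|2\Gamma|>20,\\
\{0,g,-g\}\cup2\Gamma\cup(g+2\Gamma), & \text{if }|2\Gamma|\le20,
\end{cases}
$$
and let $R=F\cup(t+D)\cup(-t+D)$. Then $D=-D$, $|D|\le43$ and $|R|\le89$.

\begin{claim}\label{cl: torsion}
Let $s=3$ and $x\in\Gamma\setminus R$. Suppose that $x,v,v'$ satisfy \eqref{eq: block} in some fixed assignment of roles, where $v$ is uniform on $\Gamma$. Then the probability that $v=v'$ or $v+v'=g$ is at most $1/20$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl: torsion}]
Let $\eps$ and $\eps'$ be the signs of $v$ and $v'$. Then $\eps v+\eps'v'=y$, where $y=t\pm x\notin D$. If $\eps=\eps'$, then $v+v'=\eps y\ne g$, and $v=v'$ implies $2v=\eps y$. If $\eps\ne\eps'$, then $v-v'=\eps y\ne0$, and $v+v'=g$ implies $2v=g+\eps y$. In each case we obtain one equation for $2v$, which is uniform on $2\Gamma$. If $|2\Gamma|>20$, it holds with probability less than $1/20$. Otherwise, its right-hand side is not in $2\Gamma$, and it never holds.
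\end{proof}

For $\rho=(\rho_1,\dots,\rho_k)\in[s]^k$ with $k\ge3$, we define a multigraph $\Lambda(\rho)$ whose edges are colored with $[s]$. Start with two cycles $p_1\cdots p_{4k}p_1$ and $q_1\cdots q_{4k}q_1$. For each $i\in[k]$, give the two edges at $p_{4i}$ two distinct colors other than $\rho_i$. Extend this greedily to a proper edge coloring of the first cycle, which is possible since $s\ge3$, and copy the coloring to the second cycle. For each $j\in[4k]$, join $p_j$ to $q_j$ by $s-2$ parallel edges having the colors missing at these vertices. Finally, for each $i\in[k]$, delete the edge $p_{4i}q_{4i}$ of color $\rho_i$.

Thus $p_{4i}$ and $q_{4i}$ are incident with one edge of each color except $\rho_i$, and every other vertex is incident with one edge of each color. Call the vertices $p_j$ with $j$ even and $q_j$ with $j$ odd \emph{left}, and the others \emph{right}. There are $4k$ vertices of each kind, and every edge joins a left vertex to a right vertex. We orient all edges from left to right. For an edge $e$ of color $j$, write $\eps_e=\eps_j$.

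\begin{claim}\label{cl: cuts}
$\Lambda(\rho)$ is $2$-edge-connected, and each of its edge cuts of size $2$ consists of the edges at a vertex of degree $2$. Such vertices occur only when $s=3$, and they are then the vertices $p_{4i}$ and $q_{4i}$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl: cuts}]
The two cycles, together with one edge $p_jq_j$ for each $j$ not divisible by $4$, form a spanning subdivision of the prism over a cycle of length $3k$. No edge of the prism is subdivided more than once. Since the prism is $3$-edge-connected, a cut of size at most $2$ in this subdivision isolates a single subdividing vertex. The claim follows.
\end{proof}

Call a set $S$ of $2s$ elements \emph{balanced} if it can be ordered as $x_1,\dots,x_{2s}$ so that
\begin{equation}\label{eq: balanced}
\sum_{i=1}^{2s}\eps_{\rho_i}x_i=2t,\qquad\text{where }\rho=(1,\dots,s,1,\dots,s).
\end{equation}
We shall also use the following observation. In a uniformly random solution of an equation $\pm x_1\pm\dots\pm x_j=y$ with $3\le j\le8$, any two coordinates are independent and uniform. Hence, for large $N$, there is a solution whose coordinates are distinct and avoid any given set of at most $N/100$ elements.

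\begin{claim}\label{cl: gadget}
Let $S\subseteq\Gamma\setminus R$ be balanced, and let $W_0\subseteq\Gamma$ satisfy $|W_0|\le N/1000$. There is a set $M$ of at most $210$ elements, disjoint from $R\cup S\cup W_0$, such that both $M$ and $M\cup S$ are tileable.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl: gadget}]
Order $S$ as in \eqref{eq: balanced}. By the observation, there are two disjoint blocks that avoid $R\cup S\cup W_0$. Their union $S'$ has an ordering $x'_1,\dots,x'_{2s}$ satisfying \eqref{eq: balanced}.

Consider $\Lambda(\rho)$ for the sequence $\rho$ in \eqref{eq: balanced}. It has at most $200$ edges. Define
$$
\beta(p_{4i})=t-\eps_{\rho_i}x_i,\qquad \beta(q_{4i})=-(t-\eps_{\rho_i}x'_i)\qquad(i\in[2s]),
$$
and put $\beta=t$ at all other left vertices and $\beta=-t$ at all other right vertices. By \eqref{eq: balanced}, the sum of $\beta$ is zero. Choose $\varphi$ uniformly at random subject to $\partial\varphi=\beta$, and let $u_e=\eps_e\varphi(e)$. At each vertex, the elements $u_e$ on the incident edges satisfy \eqref{eq: block}, with the colors as roles, once we add $x_i$ at $p_{4i}$ and $x'_i$ at $q_{4i}$.

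By Lemma~\ref{lem: flows} and Claim~\ref{cl: cuts}, each $u_e$ is uniform. Moreover, $u_e$ and $u_{e'}$ are independent for distinct $e$ and $e'$, unless these edges meet at a vertex of degree $2$. There are at most $12$ such vertices, and Claim~\ref{cl: torsion} applies to each of them. Thus the probability that some $u_e$ lies in $R\cup S\cup S'\cup W_0$, or that two of the $u_e$ coincide, is at most
$$
\frac{200}{1000}+\frac{12}{20}+O(1/N)<1.
$$
Fix an outcome in which neither event occurs, and let $K$ be the set of all $u_e$. The left vertices give a partition of $K\cup S$ into blocks, and the right vertices give a partition of $K\cup S'$ into blocks. Since $S'$ is itself tileable, $M=K\cup S'$ is as required.
\end{proof}

Set
$$
p=10^{-8},\qquad \kappa=p^{100}/1000,\qquad \eta=\kappa/200.
$$

\begin{claim}\label{cl: pool}
There is a family $\cZ$ of pairs disjoint from $R$, with $pN/4\le|\cZ|\le pN$, that has the following property. Let $\cZ'$ be obtained from $\cZ$ by removing at most $\kappa N$ pairs, and let $S$ be a set of six elements outside $R$ and outside all pairs of $\cZ'$. Then there are at most $100$ pairs of $\cZ'$ whose union $P$ contains a set $Q$ of size $4$ such that $(S\cup P)\setminus Q$ is tileable.
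\end{claim}

\begin{proof}[Proof of Claim~\ref{cl: pool}]
Let $\Lambda^+$ be obtained from $\Lambda(1,1,1,1,1)$ by adding a vertex $z$ and four edges of color $1$, directed from $p_{16}$ and $p_{20}$ to $z$, and from $z$ to $q_{16}$ and $q_{20}$. It has $20s-1<100$ edges. Call $p_{4i}$ and $q_{4i}$ with $i\in[3]$ the \emph{input} vertices. By Claim~\ref{cl: cuts}, $\Lambda^+$ is $2$-edge-connected, and each of its edge cuts of size $2$ isolates an input vertex of degree $2$. Put $d=|E(\Lambda^+)|-|V(\Lambda^+)|+1$.

Place any six elements of $\Gamma\setminus R$ at the six input vertices, each in role $1$. Given elements $u_e$ for $e\in E(\Lambda^+)$, place $u_e$ at the tail of $e$ and $g-u_e$ at its head, both in the role given by the color of $e$. Call $(u_e)$ a \emph{solution} if the $s$ elements at each vertex other than $z$ satisfy \eqref{eq: block}. These conditions prescribe the boundary of $\varphi(e)=\eps_eu_e$ at every vertex except $z$. The boundary at $z$ is then determined by the condition that the sum is zero. By Lemma~\ref{lem: flows}, there are $N^d$ solutions, and each $u_e$ is uniform in a random solution. In particular, any given pair occurs among the sets $\{u_e,g-u_e\}$ in at most $200N^{d-1}$ solutions.

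A solution is \emph{good} if the sets $\{u_e,g-u_e\}$ are distinct pairs disjoint from $R$. By Lemma~\ref{lem: flows} and Claim~\ref{cl: torsion}, the proportion of solutions that are not good is at most $6/20+O(1/N)<1/2$.

Form $\cZ$ by selecting each pair disjoint from $R$ independently with probability $p$. Let $\xi$ be the number of good solutions all of whose pairs belong to $\cZ$. Then $\mathbb{E}\xi\ge p^{100}N^d/2$, and one selection affects $\xi$ by at most $200N^{d-1}$. By Lemma~\ref{lem: McD},
$$
\Pr\bigl(\xi<p^{100}N^d/4\bigr)\le\exp(-\Omega(N)).
$$
The same lemma shows that $pN/4\le|\cZ|\le pN$ fails with probability at most $\exp(-\Omega(N))$. There are at most $N^6$ choices for the inputs. Hence we can fix $\cZ$ of the required size so that $\xi\ge p^{100}N^d/4$ for all of them.

Now take the elements of $S$ as inputs. Removing at most $\kappa N$ pairs destroys at most $200\kappa N^d<p^{100}N^d/4$ solutions. Thus some good solution uses only pairs of $\cZ'$. Let $P$ be the union of its pairs, and let $Q$ consist of the four elements placed at $z$. The vertices other than $z$ give a partition of $(S\cup P)\setminus Q$ into blocks.
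\end{proof}

We now construct $W$. Put $k=\lfloor\kappa N\rfloor$ and $m=|\cZ|-k$, so that $k\le m\le pN$. Take the bipartite graph given by Lemma~\ref{lem: template}, and delete all but $m+k$ vertices of $Z$. Call the resulting graph $H$, and continue to write $X,Y,Z$ for its parts. We assign pairwise disjoint sets $O_v\subseteq\Gamma\setminus R$ to the vertices of $H$. The vertices of $Z$ receive the pairs of $\cZ$, and the vertices of $Y$ receive $2m$ other pairs. Each $x\in X$ receives a set of $2s-2$ elements, consisting of one element in each of the roles $1$ and $2$ and two elements in each other role, whose signed sum is $2t-g$. These sets can be chosen one at a time by the observation preceding Claim~\ref{cl: gadget}.

Since $\eps_1=\eps_2=1$ and every pair has sum $g$, the set $O_x\cup O_y$ is balanced for every edge $xy$ of $H$. Apply Claim~\ref{cl: gadget} to these sets in turn, avoiding all elements chosen earlier, to obtain sets $M_{xy}$. Let $W$ be the union of all the sets $O_v$ and $M_{xy}$. As $H$ has at most $300m$ edges, the number of chosen elements never exceeds
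$$
8m+24m+210\cdot300m<N/1000.
$$
This justifies each application of the claim and gives the bound on $|W|$.

It remains to verify the absorbing property. Let $L\subseteq\Gamma\setminus(R\cup W)$ satisfy $|L|\le\eta N$, and hence $|L|\le k/100$. Starting with $L'=L$ and $\cZ'=\cZ$, repeat the following round as long as at most $k-103$ pairs have been removed from $\cZ$.
\begin{itemize}
\item[(i)] If $|L'|<6$, remove at most three pairs from $\cZ'$ and add their elements to $L'$, so that $|L'|\in\{6,7\}$.
\item[(ii)] Apply Claim~\ref{cl: pool} to a set $S$ of six elements of $L'$. Set aside the blocks that tile $(S\cup P)\setminus Q$, remove the pairs forming $P$ from $\cZ'$, and replace $S$ by $Q$ in $L'$.
\end{itemize}
A round removes between $1$ and $103$ pairs. Thus the process stops with between $k-102$ and $k$ pairs removed, after at least $(k-102)/103\ge k/200$ rounds. Each round either decreases $|L'|$ by $2$ or ends with $|L'|\le5$. Therefore $|L'|\le5$ at the end. Delete $L'$, and delete at most $102$ further pairs of $\cZ'$ so that exactly $m$ pairs remain. In total, at most $209$ elements are deleted.

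The remaining pairs correspond to a set $Z'\subseteq Z$ of size $m$. Take a perfect matching of $H$ between $X$ and $Y\cup Z'$. Tile $M_{xy}\cup O_x\cup O_y$ for each edge $xy$ of the matching, and tile $M_{xy}$ for every other edge $xy$ of $H$. Together with the blocks set aside, these blocks partition the undeleted elements of $W\cup L$.
\end{proof}

\section{Proof of Theorem~\ref{thm: main}}\label{sec: proof}

We derive Theorem~\ref{thm: main} from a packing theorem for groups, in which the numbers of positive and negative terms may be prescribed separately for each equation.

\begin{theorem}\label{thm: packing}
There is an absolute constant $N_0$ with the following property. Let $\Gamma$ be a group of order $N\ge N_0$, let $t\in\Gamma$, and let $F\subseteq\Gamma$ satisfy $|F|\le3$. For $i\in[q]$, let $t_i\in\{0,t\}$, and let $a_i,b_i$ be nonnegative integers with $a_i+b_i\ge3$. If
\begin{equation}\label{eq: room}
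\sum_{i=1}^q(a_i+b_i)\le N-300,
\end{equation}
then there are pairwise disjoint sets $A_1,B_1,\dots,A_q,B_q\subseteq\Gamma\setminus F$ such that
$$
|A_i|=a_i,\qquad |B_i|=b_i,\qquad \sum A_i-\sum B_i=t_i\qquad\forall i\in[q].
$$
\end{theorem}

To deduce Theorem~\ref{thm: main}, fix three distinct elements $0,y_0,y_1$ of $\Gamma$, and put $F=\{0,y_0,y_1\}$ and $t=2y_0$. Lemma~\ref{lem: tree} gives a triple $(a_i,b_i,t_i)$ for each component of $G$, and these triples satisfy \eqref{eq: room} because $N\ge n+300$. Take the sets given by Theorem~\ref{thm: packing}. By Lemma~\ref{lem: tree}, the $i$th component has a labeling with nonzero labels whose set of weights is $A_i\cup B_i$. These labelings together form an irregular labeling of $G$, and no weight is zero since $0\in F$.

\begin{proof}[Proof of Theorem~\ref{thm: packing}]
Let $\eta$ be the constant of Lemma~\ref{lem: absorb}, put $\gamma=\min\{\eta/200,10^{-4}\}$, and let $N$ be sufficiently large.

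Every integer at least $3$ is a sum of terms from $\{3,4,5\}$. We may therefore split the $i$th equation into equations with three, four or five terms, distributing its $a_i$ positive and $b_i$ negative terms among them. One of these equations receives the right-hand side $t_i$, and the others receive $0$. This gives a list of types, and it suffices to find pairwise disjoint blocks in $\Gamma\setminus F$, one for each member of the list. Writing positive signs first, we have $4+5+6=15$ possible sign patterns and hence at most $30$ different types.

By adding copies of $(1,1,1;0)$, we may assume that the sum of the sizes in the list is between $N-302$ and $N-300$. Let $m_\sigma$ be the multiplicity of a type $\sigma$ in the list. Choose a type $\tau$ whose copies have total size at least $(N-302)/30\ge N/31$. Apply Lemma~\ref{lem: absorb} to $\tau$ and $F$ to obtain $R$ and $W$. The set $U=\Gamma\setminus(R\cup W)$ has size at least $0.998N$.

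\begin{claim}\label{cl: near}
There is a family of pairwise disjoint blocks in $U$ that covers all but at most $\eta N$ elements of $U$, and consists of exactly $m_\sigma$ blocks of each type $\sigma\ne\tau$ together with some $\tau$-blocks.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl: near}]
Form a second list, containing $m_\sigma+\lceil\gamma N\rceil$ copies of each type $\sigma\ne\tau$ that occurs in the first list. Its total size is at most
$$
N-\frac{N}{31}+145\lceil\gamma N\rceil\le0.998N\le|U|.
$$
Add copies of $\tau$ until the total size is between $|U|-4$ and $|U|$. By Lemma~\ref{lem: almost}, all but at most $\gamma N$ members of the second list can be realized by pairwise disjoint blocks in $U$. In particular, we obtain at least $m_\sigma$ blocks of each type $\sigma\ne\tau$. Keep exactly $m_\sigma$ of them, and keep all the blocks of type $\tau$. The number of uncovered elements of $U$ is at most
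$$
4+5\gamma N+145\lceil\gamma N\rceil\le200\gamma N\le\eta N. \qedhere
$$
\end{proof}

\noindent\textbf{Absorbing the remainder.} Let $L$ be the set of elements of $U$ not covered by the family in Claim~\ref{cl: near}. By Lemma~\ref{lem: absorb}, all but at most $209$ elements of $W\cup L$ can be partitioned into $\tau$-blocks. Add these blocks to the family. Its members are pairwise disjoint, avoid $R\supseteq F$, and cover at least
$$
N-89-209>N-300
$$
elements. The family contains exactly $m_\sigma$ blocks of each type $\sigma\ne\tau$, and the first list has total size at most $N-300$. Hence the family contains at least $m_\tau$ blocks of type $\tau$. Discarding the surplus blocks, and merging the blocks that come from the same equation, we obtain the required sets $A_i$ and $B_i$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} M. Aigner and E. Triesch, Irregular assignments of trees and forests, {\it SIAM J. Discrete Math.}, 3 (1990): 439--449.

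\bibitem{ACJM} M. Anholcer, S. Cichacz, R. Jura and A. Marczyk, Note on group irregularity strength of disconnected graphs, {\it Open Math.}, 16 (2018): 154--160.

\bibitem{ACM} M. Anholcer, S. Cichacz and M. Milani\v{c}, Group irregularity strength of connected graphs, {\it J. Comb. Optim.}, 30 (2015): 1--17.

\bibitem{ACP} M. Anholcer, S. Cichacz and J. Przyby{\l}o, Linear bounds on nowhere-zero group irregularity strength and nowhere-zero group sum chromatic number of graphs, {\it Appl. Math. Comput.}, 343 (2019): 149--155.

\bibitem{BM} J.A. Bondy and U.S.R. Murty, {\it Graph Theory}, Springer, New York, 2008.

\bibitem{CJLORS} G. Chartrand, M.S. Jacobson, J. Lehel, O.R. Oellermann, S. Ruiz and F. Saba, Irregular networks, {\it Congr. Numer.}, 64 (1988): 197--210.

\bibitem{JKZ} R. Jones, K. Kolasinski and P. Zhang, A proof of the modular edge-graceful trees conjecture, {\it J. Combin. Math. Combin. Comput.}, 80 (2012): 445--455.

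\bibitem{Kahn} J. Kahn, A linear programming perspective on the Frankl--R\"odl--Pippenger theorem, {\it Random Structures Algorithms}, 8 (1996): 149--157.

\bibitem{McDiarmid} C. McDiarmid, On the method of bounded differences, in {\it Surveys in Combinatorics, 1989}, Cambridge University Press, 1989, 148--188.

\bibitem{Montgomery} R. Montgomery, Spanning trees in random graphs, {\it Adv. Math.}, 356 (2019): 106793.

\bibitem{MP} A. M\"uyesser and A. Pokrovskiy, A random Hall--Paige conjecture, {\it Invent. Math.}, 240 (2025): 779--867.

\bibitem{Nierhoff} T. Nierhoff, A tight bound on the irregularity strength of graphs, {\it SIAM J. Discrete Math.}, 13 (2000): 313--323.

\bibitem{RRS} V. R\"odl, A. Ruci\'nski and E. Szemer\'edi, A Dirac-type theorem for $3$-uniform hypergraphs, {\it Combin. Probab. Comput.}, 15 (2006): 229--251.

\end{thebibliography}

\end{document}
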